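\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[top=3cm,left=3cm,right=3cm,bottom=3cm]{geometry}

\newcommand{\RN}{\mathbb R}
\newcommand{\CN}{\mathbb C}
\newcommand{\mi}{\mathrm i}
\newcommand{\intd}{\,\mathrm d}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\naX}{\nabla_{\bx}}
\newcommand{\naV}{\nabla_{\bv}}
\newcommand{\Lp}[1]{\mathcal L^{#1}}
\newcommand{\Cp}[1]{\mathcal C^{#1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{Div}}

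\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Symplectic non-squeezing for the Hamiltonian Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the Hamiltonian Vlasov-Poisson flow in three dimensions, attractive or repulsive, has Gromov's non-squeezing property for every ball and every time. In fact, each finite-dimensional projection of the evolved ball contains the projection of the centered ball of the same radius. This gives the sharp volume bound for projections of any dimension, a bound that fails for general symplectomorphisms. The main step is a large data theorem for the classical Vlasov-Poisson system, in which the density is prescribed as a function of both end points of the characteristics. We also exhibit a smooth two-body potential whose Hamiltonian Vlasov flow squeezes balls at an exponential rate.
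\end{abstract}

\section{Overview and motivation}

If the density of a collisionless gas is written as $f=\abs\alpha^2$, the Vlasov equation lifts to a Hamiltonian equation for the complex amplitude $\alpha\in\Lp2$, with symplectic form $\Im\langle\cdot,\cdot\rangle$. This was observed by Fröhlich, Knowles, and Schwarz \cite{fks}. Neiss \cite{neiss} extended the construction to general energies and solved the Cauchy problem in the Vlasov-Poisson case, with the aim of opening Vlasov dynamics to symplectic geometry. The formalism has since been used for mean field limits \cite{neisspickl} and for periodic orbits of a harmonic model \cite{neiss2}. It has remained open whether the flow obeys any of the global constraints of symplectic topology.

The basic constraint is Gromov's theorem \cite{gromov}: a symplectomorphism of $\RN^{2n}$ cannot map a ball into a thinner cylinder over a complex line. Kuksin \cite{kuksin} carried it over to Hamiltonian PDEs with compact nonlinear part. It was later proved for the cubic Schrödinger equation by Bourgain \cite{bourgain} and by Killip, Visan, and Zhang \cite{kvz}, and for KdV by Colliander, Keel, Staffilani, Takaoka, and Tao \cite{ckstt}. These proofs approximate the flow by finite-dimensional ones. Abstract versions are due to Abbondandolo and Majer \cite{am}, for convex images, and to Sukhov and Tumanov \cite{st}, under regularity in a Hilbert scale. Both need bounded derivatives. Recently, Abbondandolo \cite{hotel} showed that without extra assumptions the theorem is false in Hilbert space.

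None of the positive results applies to the Hamiltonian Vlasov-Poisson system. Its flow is defined only on a dense subspace of $\Lp2$, and we will see that it is discontinuous at every non-zero point. We are not aware of a non-squeezing theorem for any kinetic equation. \\

\noindent Our main result, Theorem \ref{thm:main}, settles the question in three dimensions. Let $\Phi_T$ be the flow on $\cD\equiv\mathcal C_c^\infty(\RN^6;\CN)$. For every $T>0$, every open ball $B(\alpha_*;R)\subset\Lp2$, and every continuous linear map $\Pi$ of finite rank, we show
\begin{equation*}
\Pi\,\Phi_T\big(B(\alpha_*;R)\cap\cD\big)\supseteq\Pi\,B(0;R).
\end{equation*}
For the projection onto a complex line this implies non-squeezing. For the projection onto $\CN^m$ it says that the shadow of the evolved ball has at least the volume of a ball of radius $R$. That statement is stronger than anything available from symplectic topology. Abbondandolo and Matveyev \cite{amat}, building on Guth \cite{guth}, showed that it fails for symplectomorphisms of $\RN^6$ and $m=2$. The volume bound of \cite{am} needs a convex image and loses a constant. \\

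\noindent The proof does not use Gromov's theorem. It rests on Theorem \ref{thm:twopoint} for the classical Vlasov-Poisson system, which allows one part of the matter to be prescribed at time $0$ and another part at time $T$, without any smallness. The data of this problem do not determine the energy, on which the global theory of Pfaffelmoser \cite{pfaffelmoser} and Schaeffer \cite{schaeffer} is built. We recover an energy bound from Serre's compensated integrability \cite{serre1}, which he applied to the Vlasov-Poisson Cauchy problem in \cite{serre2}. The second ingredient is that arbitrarily small changes of the datum can steer the phase of $\alpha$.

The Hamiltonian structure alone does not suffice. Proposition \ref{prop:squeeze} gives a system of the class considered in \cite{neiss} that does squeeze.

\section{Conceptual outline}

We write $\bz=(\bx,\bv)\in\RN^3\times\RN^3$, $\norm\cdot_p$ for the $\Lp p$ norm, and $\norm\cdot\equiv\norm\cdot_2$.

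\subsection{Transport and phase}

For a symmetric two-body potential $\Gamma(\bx,\by)$, the \textbf{Hamiltonian Vlasov equation} of \cite{fks,neiss} is
\begin{equation}
\label{eqn:hv}
\partial_t\alpha+\bv\cdot\naX\alpha+F\cdot\naV\alpha=K\alpha,
\end{equation}
where, with $\rho\equiv\int\abs\alpha^2\intd\bv$,
\begin{equation*}
F\equiv-\int\naX\Gamma(\cdot,\by)\rho(\by)\intd\by,\quad
K\equiv\cG\int\bar\alpha\,\naV\alpha\intd\bv,\quad
\cG\varphi\equiv\int\nabla_\by\Gamma(\cdot,\by)\cdot\varphi(\by)\intd\by.
\end{equation*}
Since $K$ is imaginary, $f=\abs\alpha^2$ solves the Vlasov equation
\begin{equation}
\label{eqn:vlasov}
\partial_tf+\bv\cdot\naX f+F\cdot\naV f=0.
\end{equation}
Let $Z(s,t,\bz)=(X,V)(s,t,\bz)$ be the characteristic that passes through $\bz$ at time $t$. The maps $Z(s,t)$ preserve Lebesgue measure.

The two potentials in this paper share the following properties. Non-negative data in $\cD$ give unique global smooth solutions of \eqref{eqn:vlasov} with compact support. For each $j\geq0$ and each ball $\Omega$, the operator $\cG$ is bounded from $\Cp j$ functions supported in $\Omega$ to $\Cp j(\Omega)$.

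For $\mathring\alpha\in\cD$, let $f$ and $Z$ belong to the datum $\abs{\mathring\alpha}^2$. The \textbf{pure transport flow}
\begin{equation*}
\Psi_t\mathring\alpha\equiv\mathring\alpha\circ Z(0,t)
\end{equation*}
is a one-parameter group of bijections of $\cD$. It differs from the flow $\Phi_t$ of \eqref{eqn:hv} by a phase. The next lemma restates the transport formula of \cite{neiss} so that this phase solves a linear equation.

\begin{lem}[Phase equation]
\label{lem:phase}
Let $\mathring\alpha\in\cD$ and $a(t)\equiv\Psi_t\mathring\alpha$. Let $\Omega$ be a closed ball whose interior contains $\supp\rho(t)$ for $t\in[0,T]$. For real $k\in\Cp0([0,T]\times\Omega)$ put
\begin{equation*}
\Theta_k(t,\bz)\equiv\int_0^tk(s,X(s,t,\bz))\intd s,\qquad
\cV k\equiv-\cG\int\Theta_k\,\naV f\intd\bv.
\end{equation*}
Then $1-\cV$ is invertible, and the unique compactly supported classical solution of \eqref{eqn:hv} with datum $\mathring\alpha$ is
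\begin{equation}
\label{eqn:phase}
\Phi_t\mathring\alpha=a(t)\,e^{\mi\Theta_k(t)}\in\cD,\qquad
k=(1-\cV)^{-1}S,\qquad
S\equiv\cG\int\Im(\bar a\,\naV a)\intd\bv.
\end{equation}
If $\mathring\alpha=Ae^{\mi\vartheta}$ with real $A,\vartheta\in\cD$, then
\begin{equation}
\label{eqn:source}
S(t)=(\cS\vartheta)(t)\equiv-\cG\int\big(\vartheta\circ Z(0,t)\big)\,\naV f(t)\intd\bv.
\end{equation}
The linear operators $\cV$ and $\cS$ depend on $\abs{\mathring\alpha}$ only.
\end{lem}
\begin{proof}
Every solution has $\abs\alpha^2=f$. Writing $K=\mi k$ and integrating along characteristics gives $\alpha=ae^{\mi\Theta_k}$. For $\alpha$ of this form,
\begin{equation*}
\int\bar\alpha\,\naV\alpha\intd\bv=\mi\int\big(\Im(\bar a\,\naV a)+f\,\naV\Theta_k\big)\intd\bv.
\end{equation*}
After an integration by parts, the condition $K=\mi k$ becomes $k=S+\cV k$. For every $j\geq0$ we have the Volterra estimate
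\begin{equation}
\label{eqn:volterra}
\norm{\cV k(t)}_{\Cp j(\Omega)}\leq C_j\int_0^t\norm{k(s)}_{\Cp j(\Omega)}\intd s.
\end{equation}
Thus the Neumann series converges, and there is exactly one solution $k$. It is smooth in $\bx$. Formula \eqref{eqn:source} follows from the same integration by parts.
\end{proof}

\subsection{Guideline: from non-squeezing to a two-point problem}

This subsection is only meant as orientation. Suppose we may spend an $\Lp2$ distance $R$ from $\alpha_*$ and want to observe a profile $\beta$ with $\norm\beta<R$ at time $T$. For the pure transport flow, the natural datum is
\begin{equation*}
\mathring\alpha=\alpha_*+\beta\circ Z(T,0),\qquad\text{which gives}\qquad
\Psi_T\mathring\alpha=\alpha_*\circ Z(0,T)+\beta.
\end{equation*}
There are two obstacles. First, $Z$ depends on $\mathring\alpha$, so this is a nonlinear boundary value problem in time. Second, the term $\alpha_*\circ Z(0,T)$ reacts to $\beta$ and might cancel it.

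The second obstacle will be removed by the phase. We show that $e^{\mi\lambda\chi}\Psi_T$ is approximated by $\Phi_T$ at nearby data, for a linear function $\chi$ and any $\lambda\in\RN$. If $\beta$ is replaced by $e^{-\mi\lambda\chi}\beta$, the unwanted term then oscillates, and it tends weakly to zero as $\lambda\to\infty$. The first obstacle depends on the potential.

\subsection{A Vlasov system that squeezes}

Let $g(s)\equiv\ln(1+e^s)$ and $\Gamma(\bx,\by)\equiv-g(x_1)g(y_1)$. The force is
\begin{equation*}
F(t,\bx)=g'(x_1)\,G(t)\,\be_1,\qquad G(t)\equiv\int g(y_1)\rho(t,\by)\intd\by.
\end{equation*}
It is smooth and grows at most linearly with the size of the support. Hence \eqref{eqn:vlasov} is globally solvable by Picard iteration, and Lemma \ref{lem:phase} applies. Put $Q_\pm\equiv\{x_1>0,\ \pm v_1>0\}$.

\begin{prop}[Squeezing]
\label{prop:squeeze}
Let $\alpha_*\in\Lp2$ and $R>0$ satisfy $\nu\equiv2^{-1/2}(\norm{\alpha_*}_{\Lp2(Q_+)}-R)>0$. For the potential above, all $\mathring\alpha\in B(\alpha_*;R)\cap\cD$, and all $T>0$,
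\begin{equation*}
\norm{\Phi_T\mathring\alpha}^2_{\Lp2(Q_-)}\leq\frac{64}{\nu\,T^3\sinh(\nu T/4)}.
\end{equation*}
\end{prop}
\begin{proof}
Call the left-hand side $m$. We have $G>0$, $g'>0$, $g(s)\geq s$, and $g'(s)\geq\frac12$ for $s\geq0$. So $v_1$ increases along every characteristic.

The particles starting in $Q_+$ have mass at least $2\nu^2$. They stay in $Q_+$ and satisfy $X_1(t)\geq\frac12u(t)$, where $u(t)\equiv\int_0^t(t-s)G(s)\intd s$. The particles ending in $Q_-$ have mass $m$. They lie in $Q_-$ during all of $[0,T]$ and satisfy $X_1(t)\geq\frac12\int_t^T(s-t)G(s)\intd s$. With $I\equiv\int_{T/2}^TG>0$, the two groups give
\begin{equation*}
u''=G\geq\nu^2u+\tfrac18mTI\,\mathbf 1_{[0,T/4]},\qquad u(0)=u'(0)=0.
\end{equation*}
By Duhamel's formula, $u(t)\geq mT^2I\sinh(\nu T/4)/(32\nu)$ for $t\geq T/2$. Integrating $G\geq\nu^2u$ over $[T/2,T]$ yields $I\geq m\nu T^3I\sinh(\nu T/4)/64$.
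\end{proof}

\noindent For large $T$, the ball is therefore mapped into an arbitrarily thin cylinder over the infinite-dimensional symplectic subspace $\Lp2(Q_-)$. The bound concerns $\abs\alpha$ only, so no choice of phases can avoid it.

\section{The Ham\-il\-ton\-ian Vlasov-Poisson system}

From now on $\Gamma(\bx,\by)=\gamma/\abs{\bx-\by}$ with a fixed real $\gamma\neq0$ of either sign. Then
\begin{equation}
\label{eqn:coulomb}
\cG\varphi(\bx)=\gamma\int\frac{\bx-\by}{\abs{\bx-\by}^3}\cdot\varphi(\by)\intd\by,\qquad
F=F[\rho]\equiv\big(\cG(\rho\,\be_j)\big)_{j=1,2,3}.
\end{equation}
The flow $\Phi_t$ exists globally on $\cD$ by \cite{pfaffelmoser,schaeffer} and Lemma \ref{lem:phase}; see also \cite{neiss}. The standard facts we need are collected in the appendices.

\begin{thm}[Non-squeezing]
\label{thm:main}
Let $T,R>0$ and $\alpha_*\in\Lp2(\RN^6;\CN)$. Let $\Pi:\Lp2\to\RN^n$ be continuous and real linear. For every $\beta\in\Lp2$ with $\norm\beta<R$ there is $\mathring\alpha\in\cD$ such that
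\begin{equation*}
\norm{\mathring\alpha-\alpha_*}<R\qquad\text{and}\qquad\Pi\,\Phi_T\mathring\alpha=\Pi\beta.
\end{equation*}
\end{thm}
\begin{proof}
This is done in Section \ref{sec:proof}.
\end{proof}

\begin{cor}
Let $T,R>0$ and $\alpha_*\in\Lp2$.
\begin{enumerate}[label=(\roman*)]
\item For every unit vector $\ell\in\Lp2$, every $c\in\CN$, and every $r<R$, some $\mathring\alpha\in B(\alpha_*;R)\cap\cD$ satisfies $\abs{\langle\Phi_T\mathring\alpha,\ell\rangle-c}>r$.
\item The orthogonal projection of $\Phi_T(B(\alpha_*;R)\cap\cD)$ onto any complex subspace of dimension $m<\infty$ contains an open ball of radius $R$, and thus a set of volume $\pi^mR^{2m}/m!$.
\end{enumerate}
\end{cor}
\begin{proof}
For (ii), take $\Pi$ to be the projection. For (i), use (ii) with $m=1$, since a disc of radius $R$ does not fit into a smaller one.
\end{proof}

\begin{rmk}
\textbf{(i).} The radius is optimal. For $\alpha_*=0$, conservation of mass keeps the image inside $B(0;R)$. \\

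\noindent\textbf{(ii).} The data we construct are smooth, but their derivatives and supports may be very large. The proof uses this freedom in an essential way. It does not produce a symplectic capacity, and it says nothing about dimensions $d\geq4$.
\end{rmk}

\subsection{The two-point problem}

This subsection deals with the classical Vlasov-Poisson system only. Fix $T>0$.

\begin{defn}[Two-point datum]
A \textbf{two-point datum of size} $(M,P_0)$ is a smooth function $h:\RN^6\times\RN^6\to[0,M]$ with bounded derivatives of all orders, such that $h(\bz,\bz')=0$ whenever $\abs\bz>P_0$ and $\abs{\bz'}>P_0$.
\end{defn}

\begin{thm}[Two-point problem]
\label{thm:twopoint}
For every two-point datum $h$ there is a smooth, compactly supported solution of the Vlasov-Poisson system on $[0,T]$ with
\begin{equation}
\label{eqn:twopoint}
f(t,\bz)=h\big(Z(0,t,\bz),Z(T,t,\bz)\big).
\end{equation}
Its support is bounded in terms of $M$, $P_0$, $T$, and $\gamma$.
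\end{thm}

\noindent The choice $h(\bz,\bz')=g_0(\bz)+g_T(\bz')$ gives a version of non-squeezing that involves no phases.

\begin{cor}
For non-negative $g_0,g_T\in\mathcal C_c^\infty(\RN^6)$ there is a smooth solution with $f(0)\geq g_0$, $f(T)\geq g_T$, and $\norm{f(0)-g_0}_p=\norm{g_T}_p$ for all $p\in[1,\infty]$.
\end{cor}

\noindent The proof of Theorem \ref{thm:twopoint} needs two a priori bounds. In both lemmata, $f$ is a compactly supported $\Cp1$ solution of \eqref{eqn:vlasov} on $[0,T]$ with force $F=sF[\rho]$, where $s\in[0,1]$. We assume \eqref{eqn:twopoint} for a datum of size $(M,P_0)$. Constants $C$ depend on $M,P_0,T,\gamma$ only. We use just two consequences of \eqref{eqn:twopoint}:
\begin{equation}
\label{eqn:anchor}
0\leq f\leq M,\quad\text{and every characteristic in }\supp f\text{ has }\abs Z\leq P_0\text{ at time }0\text{ or }T.
\end{equation}
In particular, $\norm{f(t)}_1\leq C$.

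\begin{lem}[Energy]
\label{lem:energy}
We have $\int\abs\bv^2f(t,\bz)\intd\bz\leq C$ for all $t\in[0,T]$.
\end{lem}
\begin{proof}
Define the total impulse along a characteristic and a space-time norm of the density by
\begin{equation*}
J(\bz)\equiv\int_0^T\abs{F(t,X(t,0,\bz))}\intd t,\qquad Y\equiv\int_0^T\!\!\int\rho^2\intd\bx\intd t<\infty.
\end{equation*}
By \eqref{eqn:anchor},
\begin{equation}
\label{eqn:VJ}
\abs{V(t,0,\bz)}\leq P_0+J(\bz)\qquad\text{for }\bz\in\supp f(0),\ t\in[0,T].
\end{equation}

\noindent\textbf{(i) The impulse is sublinear in $Y$.} The Hölder and Hardy-Littlewood-Sobolev inequalities, together with $\norm\rho_{12/7}\leq\norm\rho_1^{1/6}\norm\rho_2^{5/6}$, give at each time
\begin{equation*}
\Big(\int\rho\abs F^2\intd\bx\Big)^{1/2}\leq\norm\rho_2^{1/2}\norm F_4\leq C\norm\rho_2^{1/2}\norm\rho_{12/7}\leq C\norm\rho_2^{4/3}.
\end{equation*}
By Minkowski's inequality and Hölder's inequality in time,
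\begin{equation}
\label{eqn:J}
\Big(\int J^2f(0)\intd\bz\Big)^{1/2}\leq C\int_0^T\norm{\rho(t)}_2^{4/3}\intd t\leq CY^{2/3}.
\end{equation}
Since $\iint\rho\abs F=\int Jf(0)$, we obtain from \eqref{eqn:VJ} and the mass bound that
\begin{equation}
\label{eqn:momentum}
\sup_t\int\abs\bv f(t)\intd\bz+\int_0^T\!\!\int\rho\abs F\intd\bx\intd t\leq C\big(1+Y^{2/3}\big).
\end{equation}

\noindent\textbf{(ii) $Y$ is linear in the impulse.} Consider on $\RN_t\times\RN^3_\bx$ the positive semi-definite tensor
\begin{equation*}
\mathsf A\equiv\mathbf 1_{[0,T]}(t)\int f\;(1,\bv)\otimes(1,\bv)\intd\bv.
\end{equation*}
For $0<t<T$, the Vlasov equation gives $\Div\mathsf A=(0,\rho F)$. At $t=0$ and $t=T$ there are the boundary terms $\pm\int f\,(1,\bv)\intd\bv$. Thus the time component of $\Div\mathsf A$ has total variation at most $C$. By \eqref{eqn:momentum}, the space components have total variation at most $C(1+Y^{2/3})$. Lemma \ref{lem:serre} yields
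\begin{equation}
\label{eqn:det}
\iint(\det\mathsf A)^{1/3}\intd\bx\intd t\leq C\big(1+Y^{2/3}\big).
\end{equation}
At a point with $\rho>0$, let $\mathbf u$ and $\Sigma$ be the mean and covariance of the probability density $f/\rho$ in $\bv$. Taking the Schur complement gives $\det\mathsf A=\rho^4\det\Sigma$. By Markov's inequality, the ellipsoid $\{(\bv-\mathbf u)\cdot\Sigma^{-1}(\bv-\mathbf u)\leq6\}$ carries at least half of the mass. As $f\leq M$, this implies $\rho\leq C(\det\Sigma)^{1/2}$, and so $\rho^2\leq C(\det\mathsf A)^{1/3}$. \\

\noindent\textbf{(iii) Conclusion.} By \eqref{eqn:det} we have $Y\leq C(1+Y^{2/3})$, hence $Y\leq C$. The claim follows from \eqref{eqn:VJ} and \eqref{eqn:J}.
\end{proof}

\noindent With the energy under control, we can run the decomposition of Pfaffelmoser and Schaeffer \cite{pfaffelmoser,schaeffer}. We give the argument, because no bound on the initial support is available.

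\begin{lem}[Support]
\label{lem:support}
We have $\supp f(t)\subseteq\{\abs\bz\leq C\}$ for all $t\in[0,T]$.
\end{lem}
\begin{proof}
Let $P$ be the larger of $2$ and the maximal speed on $\supp f$ during $[0,T]$. Then $\norm\rho_\infty\leq CP^3$. Lemmata \ref{lem:energy} and \ref{lem:newton} give $\norm\rho_{5/3}\leq C$ and $\norm F_\infty\leq CP^{4/3}$. We can therefore divide $[0,T]$ into intervals of equal length $\Delta\geq P^{-4/3}/C$ on which every velocity changes by at most $\frac14$.

Fix such an interval $I=[t_0,t_0+\Delta]$ and a characteristic $(\hat X,\hat V)$ in $\supp f$. Put $\hat\bv\equiv\hat V(t_0)$ and write $(X,V)(t)\equiv Z(t,t_0,\bz)$. Then
\begin{equation*}
\int_I|F(t,\hat X(t))|\intd t\leq\abs\gamma\int_I\int\frac{f(t_0,\bz)}{|X(t)-\hat X(t)|^2}\intd\bz\intd t.
\end{equation*}
We split the domain of integration in three parts, using $r(\bv)\equiv\Delta^{-1/2}\abs\bv^{-2}\abs{\bv-\hat\bv}^{-1}$. \\

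\noindent\textbf{(i) Slow particles.} Let $\min\{\abs\bv,\abs{\bv-\hat\bv}\}\leq1$. At each $t\in I$, these particles have velocities in two balls of radius $\frac54$. Their spatial density is thus bounded in $\Lp1\cap\Lp\infty$, and they contribute at most $C\Delta$. \\

\noindent\textbf{(ii) Close particles.} Let $\min\{\abs\bv,\abs{\bv-\hat\bv}\}>1$ and $|X(t)-\hat X(t)|\leq r(\bv)$. For $\bw=V(t)$ we have $r(\bv)\leq2r(\bw)$, and both $\abs\bw$ and $\abs{\bw-\hat\bv}$ lie in $[\frac34,2P]$. We change variables to $Z(t,t_0,\bz)$, use $f\leq M$, and integrate over the position first. Over this range of $\bw$, the contribution is at most
\begin{equation*}
C\Delta\int r(\bw)\intd\bw\leq C\Delta^{1/2}\int\big(\abs\bw^{-3}+\abs{\bw-\hat\bv}^{-3}\big)\intd\bw\leq C\Delta^{1/2}\ln P.
\end{equation*}

\noindent\textbf{(iii) Passing particles.} In the remaining part, $\abs{\bv-\hat\bv}>1$ and $|X-\hat X|>r(\bv)$. Throughout $I$, the component of $X-\hat X$ along $\bv-\hat\bv$ increases with speed at least $\frac12\abs{\bv-\hat\bv}$. So for fixed $\bz$ the time integral of $|X-\hat X|^{-2}$ is at most
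\begin{equation*}
\frac2{\abs{\bv-\hat\bv}}\int_\RN\min\{r(\bv)^{-2},\xi^{-2}\}\intd\xi=8\Delta^{1/2}\abs\bv^2.
\end{equation*}
By Lemma \ref{lem:energy}, the contribution is at most $C\Delta^{1/2}$. \\

\noindent\textbf{(iv) Conclusion.} Summing over the $T/\Delta$ intervals gives $J\leq CP^{2/3}\ln P$ on $\supp f(0)$. By \eqref{eqn:VJ}, $P\leq2+P_0+CP^{2/3}\ln P$, so $P\leq C$. The positions are then bounded by $P_0+TP$.
\end{proof}

\noindent For the application, the datum must be allowed to depend on the unknown force through finitely many parameters. Let $\cX\equiv\Cp0([0,T];\mathcal C_b^1(\RN^3;\RN^3))$, and let $Z_F$ be the characteristic flow of a force $F\in\cX$. Theorem \ref{thm:twopoint} is the special case of the next statement in which $h_q$ does not depend on $q$.

\begin{prop}[Existence]
\label{prop:existence}
Let $Q\subset\RN^n$ be compact and $q:\cX\to Q$ continuous. Let $h_q$, $q\in Q$, be two-point data of size $(M,P_0)$ that depend continuously on $q$ in $\mathcal C_b^1$. Then there is a smooth, compactly supported solution of the Vlasov-Poisson system, with force $F$, that satisfies \eqref{eqn:twopoint} for $h=h_{q(F)}$. Moreover, there are $\tau\in(0,1)$ and $C$, depending only on $M,P_0,T,\gamma$, such that $C$ bounds $\supp f$ and $\abs F$, and
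\begin{equation}
\label{eqn:holder}
\abs{Z_F(s,t,\bz)-Z_F(s,t,\bz')}\leq C\abs{\bz-\bz'}^\tau\qquad\text{for }s,t\in[0,T],\ \abs{\bz-\bz'}\leq1.
\end{equation}
\end{prop}
\begin{proof}
\textbf{(i) A compact map.} For $F\in\cX$ define
\begin{equation*}
f_F(t,\bz)\equiv h_{q(F)}\big(Z_F(0,t,\bz),Z_F(T,t,\bz)\big),\quad
\rho_F\equiv\int f_F\intd\bv,\quad
\mathcal T(F)\equiv F[\rho_F].
\end{equation*}
For $F$ in a bounded set, the functions $f_F$ and $\rho_F$ have common compact supports and are uniformly Lipschitz in all variables. Hence the $\rho_F$ form a precompact subset of $\Cp0([0,T];\Cp{0,1/2})$. If $F_j\to F$ in $\cX$, then the flows converge uniformly, so $\rho_{F_j}\to\rho_F$ uniformly and therefore in that space. By Lemma \ref{lem:newton}, the map $\mathcal T:\cX\to\cX$ is continuous and compact. \\

\noindent\textbf{(ii) A priori bound.} Let $F=s\mathcal T(F)$ with $s\in[0,1]$. Lemma \ref{lem:support} bounds the support of $f_F$. Lemma \ref{lem:regularity}-(i) then gives the bound on $\abs F$ and \eqref{eqn:holder}. Lemma \ref{lem:regularity}-(ii) bounds $\norm F_\cX$, independently of $s$ and $F$. \\

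\noindent\textbf{(iii) Solution.} By the Leray-Schauder theorem \cite[Thm.\,11.3]{gt}, a continuous compact map with such an a priori bound has a fixed point $F=\mathcal T(F)$. The function $f_F$ solves the Vlasov-Poisson system. It is smooth by Lemma \ref{lem:regularity}-(ii), and so is $Z_F$.
\end{proof}

\subsection{Control of the phase}

\begin{defn}[Regular family]
A family $(\alpha^p)$ in $\cD$, indexed by a compact metric space, is \textbf{regular} if the supports lie in a common ball and $p\mapsto\alpha^p$ is continuous in every $\Cp j$ norm.
\end{defn}

\noindent Put $\chi(\bz)\equiv Tx_1-\frac12T^2v_1$. The aim of this subsection is the following.

\begin{prop}[Phase control]
\label{prop:control}
Let $(\alpha^p)$ be a regular family, $\lambda\in\RN$, and $\delta>0$. There is a regular family $(\tilde\alpha^p)$ such that for all $p$
\begin{equation*}
\norm{\tilde\alpha^p-\alpha^p}\leq\delta\qquad\text{and}\qquad
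\norm{\Phi_T\tilde\alpha^p-e^{\mi\lambda\chi}\Psi_T\alpha^p}\leq\delta.
\end{equation*}
\end{prop}

\noindent Since $\lambda$ is arbitrary, $\Phi_T$ is discontinuous in $\Lp2$ at every non-zero point of $\cD$, even into the weak topology. We prepare the proof by three lemmata.

\begin{lem}[Continuity]
\label{lem:continuity}
Let $\alpha_j\to\alpha$ in $\cD$, that is, in every $\Cp m$ norm and with supports in a common ball. Let $\cV_j,\cV$ be the associated operators, for a common ball $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item The operators $(1-\cV_j)^{-1}$ are uniformly bounded on $\Cp0([0,T]\times\Omega)$. If $S_j\to S$ in this space, then $(1-\cV_j)^{-1}S_j\to(1-\cV)^{-1}S$.
\item $\Psi_{\pm T}\alpha_j\to\Psi_{\pm T}\alpha$ in $\cD$, and $\Phi_T\alpha_j\to\Phi_T\alpha$ in $\Lp2$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:dependence}, the densities and flows converge with all $\bz$-derivatives. This gives the claim on $\Psi_{\pm T}$. It also shows that the constant $C_0$ in \eqref{eqn:volterra} is uniform and that $\cV_jk\to\cV k$ for every continuous $k$. For $k\equiv(1-\cV)^{-1}S$ we have
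\begin{equation*}
(1-\cV_j)^{-1}S_j-k=(1-\cV_j)^{-1}\big(S_j-S+(\cV_j-\cV)k\big),
\end{equation*}
which proves (i). The claim on $\Phi_T$ follows from (i) and \eqref{eqn:phase}.
\end{proof}

\noindent The phase $\lambda\chi$ will be generated by a distant cloud of tiny mass. The explicit solution in step (iii) below is a time dependent relative of the symmetry $\alpha\mapsto e^{\mi\xi\cdot\bv}\alpha$ noted in \cite{neiss2}.

\begin{lem}[Distant cloud]
\label{lem:cloud}
Let $(A^p)$ be a regular family of real functions supported in a closed ball $U\subset\RN^6$, with characteristic flows $Z^p$. Let $\lambda\in\RN$ and $\eta>0$. There are real $B,\psi\in\cD$, supported outside $U$ and with $\norm B\leq\eta$, such that the following holds for all $p$. If $\tilde Z^p$ and $k^p$ belong to the datum $(A^p+B)e^{\mi\psi}$, then
\begin{equation*}
\big\|\tilde Z^p(0,T)-Z^p(0,T)\big\|_\infty\leq\eta,\qquad
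\abs{\Theta_{k^p}(T)-\lambda\chi}\leq\eta\ \text{ on }\tilde Z^p(T,0,\supp A^p).
\end{equation*}
\end{lem}
\begin{proof}
We drop the index $p$. The symbols $f,F,Z,\cV$ refer to the datum $A$. Fix an even real $b\in\cD$ with $\norm b=1$, and a real $b'\in\cD$ that equals $1$ near $\supp b$. For large $L$ and small $\mu>0$ put
\begin{gather*}
b_L(\bz)\equiv b(\bx-L\be_2,\bv),\qquad\psi_L(\bz)\equiv\lambda\gamma^{-1}L^3\,v_1\,b'(\bx-L\be_2,\bv),\\
B\equiv\sqrt\mu\,b_L,\qquad\psi\equiv\psi_L/\mu.
\end{gather*}
Write $Z_\mu$ and $k_\mu$ for the resulting flow and phase force. \\

\noindent\textbf{(i) The limit $\mu\to0$.} The density is $(A^2+\mu b_L^2)\circ Z_\mu(0,t)$, and $\psi_L$ vanishes near $\supp A$. So the factors $\mu$ and $1/\mu$ cancel in \eqref{eqn:source}. Integrating by parts, we find that the source equals
\begin{equation}
\label{eqn:cloud}
\cG\int\big(b_L^2\circ Z_\mu(0,t)\big)\,\naV\big(\psi_L\circ Z_\mu(0,t)\big)\intd\bv.
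\end{equation}
Keep $L$ fixed and let $\mu\to0$. Then $A+B\to A$ in $\cD$, and $Z_\mu\to Z$ uniformly with all derivatives. Thus \eqref{eqn:cloud} converges to the same expression with $Z$ in place of $Z_\mu$, which we call $S_L$. The Volterra operator depends only on $A+B$. By Lemma \ref{lem:continuity}-(i), $k_\mu\to k_L\equiv(1-\cV)^{-1}S_L$ locally uniformly. The same reasoning applies along sequences $\mu_j\to0$, $p_j\to p$, so the convergence is uniform in $p$. \\

\noindent\textbf{(ii) The limit $L\to\infty$.} Along the characteristics $Z$ that start in $\supp b_L$, we have $F=O(L^{-2})$ and $\naX F=O(L^{-3})$. Put $g_t\equiv b_L^2\circ Z(0,t)$. On $\supp g_t$, the position is $L\be_2+O(1)$, and the equations of variation give $\naV V_1(0,t)=\be_1+O(L^{-3})$. Since $b$ is even, $\int y_1g_t(\by,\bw)\intd\by\intd\bw=O(L^{-2})$.

Let $\Omega$ be a ball as in Lemma \ref{lem:phase} for all data $A^p$. For $\bx\in\Omega$, formula \eqref{eqn:coulomb} gives
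\begin{equation*}
S_L(t,\bx)=\lambda\int\frac{L^3(x_1-y_1)}{\abs{\bx-\by}^3}\,g_t(\by,\bw)\intd\by\intd\bw+O(L^{-2})=\lambda x_1+O(L^{-1}).
\end{equation*}
The operator $\cV$ uses only values on $\Omega$. Hence $k_L\to k_\infty\equiv(1-\cV)^{-1}(\lambda x_1)$ on $[0,T]\times\Omega$, uniformly in $p$. \\

\noindent\textbf{(iii) The limiting phase.} Let $k\equiv\lambda(x_1-\frac12t^2F_1)$. Along characteristics,
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\Big(tX_1-\frac{t^2}2V_1\Big)=X_1-\frac{t^2}2F_1,
\qquad\text{so}\qquad
\Theta_k(t,\bz)=\lambda\Big(tx_1-\frac{t^2}2v_1\Big).
\end{equation*}
By \eqref{eqn:coulomb}, $\cV k=\cG\int f\,\naV\Theta_k\intd\bv=-\frac12\lambda t^2F_1$. Thus $(1-\cV)k=\lambda x_1$, which means $k_\infty=k$ and $\Theta_{k_\infty}(T)=\lambda\chi$. It remains to choose first $L$ large and then $\mu$ small.
\end{proof}

\noindent Next we remove the effect of the phase of the datum itself. The equation responds to the weak limit of a real phase $\vartheta$, whereas the $\Lp2$ norm sees $\vartheta$ only modulo $2\pi$. These two can be chosen independently.

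\begin{lem}[Phase slips]
\label{lem:slips}
Let $(\alpha^p)$ be a regular family and $\epsilon,\eta>0$. For $N\in\mathbb N$ there are regular families of real functions $\vartheta_N^p$, supported in $\supp\alpha^p$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For large $N$ and all $p$,
\begin{equation*}
\int_{\{\abs{\alpha^p}\geq\epsilon\}}\big|\abs{\alpha^p}e^{\mi\vartheta_N^p}-\alpha^p\big|^2\intd\bz\leq\eta^2.
\end{equation*}
\item Let $\cS^p$ be the operators \eqref{eqn:source} of any regular family with the same index set. Then $\cS^p\vartheta_N^p\to0$ as $N\to\infty$, uniformly in $p$ and locally uniformly on $[0,T]\times\RN^3$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the elementary averaging principle. Let $W(\bz,\xi)$ be $2\pi$-periodic in $\xi$, supported in a fixed ball in $\bz$, and jointly continuous in $\bz$, $\xi$, and a further parameter from a compact set. Then, uniformly in that parameter,
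\begin{equation}
\label{eqn:average}
\int W(\bz,Nx_1)\intd\bz\longrightarrow\frac1{2\pi}\int\!\!\int_0^{2\pi}W(\bz,\xi)\intd\xi\intd\bz.
\end{equation}
Indeed, $W$ is a uniform limit of its Fejér means in $\xi$, and for these the Riemann-Lebesgue lemma applies.

Fix a smooth $\kappa:[0,\infty)\to[0,1]$ with $\kappa=0$ on $[0,1]$ and $\kappa=1$ on $[2,\infty)$. For small $\eta'>0$, let $\sigma$ be smooth, real, and $2\pi$-periodic, with $\sigma(\xi)=\xi$ for $\abs\xi\leq\pi-\eta'$. Dropping the index $p$, define
\begin{equation*}
w(\bz,\xi)\equiv\kappa\big(4\abs{\alpha(\bz)}/\epsilon\big)\Big(\sigma\big(\arg\alpha(\bz)+\xi\big)-\sigma(\xi)\Big),\qquad
\vartheta_N(\bz)\equiv w(\bz,Nx_1).
\end{equation*}
By periodicity, $w$ does not depend on the branch of $\arg$. Because of the cutoff it is smooth, and each $\vartheta_N$ is a regular family. Moreover, $w$ is bounded and has mean zero in $\xi$. \\

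\noindent\textbf{(i).} Where $\abs\alpha\geq\epsilon/2$, we have $\abs\alpha e^{\mi w}=\alpha$ for all $\xi\in[0,2\pi]$ outside a set of measure $4\eta'$. Apply \eqref{eqn:average} to $W=\kappa(2\abs\alpha/\epsilon)\big|\abs\alpha e^{\mi w}-\alpha\big|^2$. The limit is at most $8\eta'\norm\alpha^2/\pi$, which is below $\eta^2/2$ for all $p$ if $\eta'$ is small. \\

\noindent\textbf{(ii).} With $f$ and $Z$ belonging to the second family,
\begin{equation*}
(\cS\vartheta_N)(t,\bx)=-\gamma\int\frac{\bx-X(t,0,\bz)}{\abs{\bx-X(t,0,\bz)}^3}\cdot(\naV f)(t,Z(t,0,\bz))\;w(\bz,Nx_1)\intd\bz.
\end{equation*}
Replace the distance in the denominator by its maximum with a small $r>0$. Since $\naV f$ is bounded with bounded support and $Z$ preserves measure, this causes an error $O(r)$, uniformly in $N$ and $p$. The modified integral tends to zero by \eqref{eqn:average}, with parameter $(t,\bx,p)$.
\end{proof}

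\begin{proof}[Proof of Proposition \ref{prop:control}]
All estimates are uniform in $p$, which we drop. Let $U$ be a closed ball containing the supports. \\

\noindent\textbf{(i) A smooth modulus.} Put $\alpha_\epsilon\equiv\kappa(\abs\alpha/\epsilon)\,\alpha$. As $\epsilon\to0$, these functions stay bounded in $\Cp1$ and converge uniformly to $\alpha$. By Lemma \ref{lem:dependence}, applied along sequences $\epsilon_j\to0$, $p_j\to p$, we can fix $\epsilon$ with
\begin{equation*}
\norm{\alpha_\epsilon-\alpha}+\norm{\Psi_T\alpha_\epsilon-\Psi_T\alpha}\leq\delta/2.
\end{equation*}
Now $A\equiv\abs{\alpha_\epsilon}$ is a regular family that vanishes where $\abs\alpha\leq\epsilon$. \\

\noindent\textbf{(ii) The new datum.} For small $\eta>0$, take $B,\psi,\tilde Z,k$ from Lemma \ref{lem:cloud} and $\vartheta_N$ from Lemma \ref{lem:slips}. Define the regular family
\begin{equation*}
\tilde\alpha\equiv(A+B)\,e^{\mi(\psi+\vartheta_N)}=Ae^{\mi\vartheta_N}+Be^{\mi\psi}.
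\end{equation*}
By Lemma \ref{lem:slips}-(i), $\norm{\tilde\alpha-\alpha_\epsilon}\leq2\eta$ for large $N$. \\

\noindent\textbf{(iii) Its evolution.} The modulus of $\tilde\alpha$ does not depend on $N$. So its characteristic flow is $\tilde Z$, and its operators $\tilde\cV,\tilde\cS$ are those of $A+B$. By Lemma \ref{lem:phase}, its phase force is
\begin{equation*}
k_N=k+(1-\tilde\cV)^{-1}\tilde\cS\vartheta_N.
\end{equation*}
This tends to $k$ by Lemma \ref{lem:slips}-(ii). For large $N$ we thus have $\abs{\Theta_{k_N}(T)-\lambda\chi}\leq2\eta$ on $\tilde Z(T,0,\supp A)$. Since $\Phi_T\tilde\alpha=(\tilde\alpha\circ\tilde Z(0,T))\,e^{\mi\Theta_{k_N}(T)}$, we get
\begin{equation*}
\norm{\Phi_T\tilde\alpha-e^{\mi\lambda\chi}\Psi_T\alpha_\epsilon}
\leq2\eta+2\eta\norm{\alpha_\epsilon}+\big\|\alpha_\epsilon\circ\tilde Z(0,T)-\alpha_\epsilon\circ Z(0,T)\big\|.
\end{equation*}
The last term is at most $(2\abs U)^{1/2}\norm{\nabla\alpha_\epsilon}_\infty\eta$. Choosing $\eta$ small completes the proof.
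\end{proof}

\subsection{Proof of the non-squeezing theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(i) Reductions.} We may assume that $\Pi$ is onto. As $\cD$ is dense, $\Pi\cD=\RN^n$, so there is a real linear $\iota:\RN^n\to\cD$ with $\Pi\iota=\mathrm{id}$. If $\beta'\in\cD$ is close to $\beta$, then so is $\beta'+\iota\Pi(\beta-\beta')\in\cD$, and the latter has the same image under $\Pi$ as $\beta$. After moving the center and decreasing $R$ slightly, we may therefore assume $\alpha_*,\beta\in\cD$. \\

\noindent\textbf{(ii) An exact solution for $e^{\mi\lambda\chi}\Psi_T$.} Let $Q\subset\RN^n$ be the closed ball of radius $\norm\Pi\norm{\alpha_*}$ around $0$. For $\lambda\in\RN$, we apply Proposition \ref{prop:existence} with
\begin{align*}
h_q(\bz,\bz')&\equiv\big|\alpha_*(\bz)+e^{-\mi\lambda\chi(\bz')}(\beta-\iota q)(\bz')\big|^2,\\
q(F)&\equiv\Pi\big(e^{\mi\lambda\chi}\cdot(\alpha_*\circ Z_F(0,T))\big).
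\end{align*}
The size $(M,P_0)$ of these data does not depend on $\lambda$. Let $Z_\lambda$ be the flow of the resulting solution and $q_\lambda$ its parameter. Define
\begin{equation*}
\alpha_\lambda\equiv\alpha_*+\big(e^{-\mi\lambda\chi}(\beta-\iota q_\lambda)\big)\circ Z_\lambda(T,0)\in\cD.
\end{equation*}
By \eqref{eqn:twopoint}, $\abs{\alpha_\lambda}^2$ is the initial value of that solution. Hence
\begin{equation*}
e^{\mi\lambda\chi}\Psi_T\alpha_\lambda=e^{\mi\lambda\chi}\cdot(\alpha_*\circ Z_\lambda(0,T))+\beta-\iota q_\lambda,
\end{equation*}
and it follows that
\begin{equation}
\label{eqn:exact}
\Pi\big(e^{\mi\lambda\chi}\Psi_T\alpha_\lambda\big)=\Pi\beta,\qquad
\norm{\alpha_\lambda-\alpha_*}=\norm{\beta-\iota q_\lambda}.
\end{equation}

\noindent\textbf{(iii) Choice of $\lambda$.} The constants in Proposition \ref{prop:existence} do not depend on $\lambda$. So the functions $\alpha_*\circ Z_\lambda(0,T)$ are uniformly bounded, equicontinuous, and supported in a common ball. They form a precompact subset of $\Lp2$. Since $\chi$ is linear and non-zero, the Riemann-Lebesgue lemma gives $\Pi(e^{\mi\lambda\chi}a)\to0$ as $\lambda\to\infty$, uniformly for $a$ in such a set. Thus $q_\lambda\to0$. We fix $\lambda$ with $\norm{\alpha_\lambda-\alpha_*}<R$. \\

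\noindent\textbf{(iv) Passage to $\Phi_T$.} For $p\in\RN^n$ with $\abs p\leq r$, put
\begin{equation*}
\alpha^p\equiv\Psi_{-T}\big(\Psi_T\alpha_\lambda+e^{-\mi\lambda\chi}\iota p\big).
\end{equation*}
This is a regular family by Lemma \ref{lem:continuity}-(ii), and $\alpha^0=\alpha_\lambda$. For small $r>0$ we have $\max_p\norm{\alpha^p-\alpha_*}<R$. By \eqref{eqn:exact},
\begin{equation*}
\Pi\big(e^{\mi\lambda\chi}\Psi_T\alpha^p\big)=\Pi\beta+p.
\end{equation*}
Proposition \ref{prop:control}, with $\delta$ small, gives a regular family $\tilde\alpha^p\in B(\alpha_*;R)$ such that
\begin{equation*}
\abs{\Pi\Phi_T\tilde\alpha^p-\Pi\beta-p}\leq r.
\end{equation*}
The map $p\mapsto p+\Pi\beta-\Pi\Phi_T\tilde\alpha^p$ is continuous by Lemma \ref{lem:continuity}-(ii) and sends the ball $\{\abs p\leq r\}$ into itself. By Brouwer's theorem it has a fixed point $p$. Then $\mathring\alpha\equiv\tilde\alpha^p$ satisfies $\Pi\Phi_T\mathring\alpha=\Pi\beta$.
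\end{proof}

\appendix

\section{Regularity and continuous dependence}

By the theorem of Pfaffelmoser and Schaeffer \cite{pfaffelmoser,schaeffer}, see also \cite{rein}, every non-negative datum in $\mathcal C^1_c(\RN^6)$ launches a unique classical solution of the Vlasov-Poisson system, for either sign of $\gamma$. It exists for all $t\in\RN$ and has compact support on bounded time intervals. We record two standard supplements.

\begin{lem}
\label{lem:regularity}
Let $F\in\cX$, and let $f$ be given by \eqref{eqn:twopoint} with $Z=Z_F$ and a two-point datum $h\leq M$. Assume $F=sF[\rho]$ with $s\in[0,1]$, and $\supp f(t)\subseteq\{\abs\bz\leq P_1\}$ on $[0,T]$.
\begin{enumerate}[label=(\roman*)]
\item The bound $\abs F\leq C$ and \eqref{eqn:holder} hold with $\tau$ and $C$ depending only on $M,P_1,T,\gamma$.
\item For $j\geq1$, the norms of $F(t)$ in $\Cp{j,\tau}$, of $\nabla_\bz Z$ in $\Cp{j-1,\tau}$, and of $f(t)$ in $\Cp j$ are bounded in terms of $j$, these quantities, and $\norm h_{\Cp j}$.
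\end{enumerate}
\end{lem}
\begin{proof}
The density $\rho$ is bounded and has bounded support. By Lemma \ref{lem:newton}, $F$ is bounded and log-Lipschitz. So the distance $\xi$ of two characteristics obeys $|\dot\xi|\leq C\xi(1+\ln_+\xi^{-1})$, and integration gives \eqref{eqn:holder}.

For (ii), suppose the flow is bounded in the Hölder class $\Cp{i,\tau}$ for some $0\leq i<j$. By \eqref{eqn:twopoint}, the same holds for $f$ and $\rho$. By Lemma \ref{lem:newton}, $F$ is bounded in $\Cp{i+1,\tau}$, and the equations of variation carry this bound over to the flow. Induction on $i$ proves the claim.
\end{proof}

\begin{lem}
\label{lem:dependence}
Let $\mathring f_m,\mathring f\in\mathcal C_c^\infty$ be non-negative and supported in a common ball. Suppose $\mathring f_m\to\mathring f$ uniformly and $\sup_m\|\mathring f_m\|_{\Cp j}<\infty$ for some $j\geq1$. Then on $[-T,T]$ the solutions are supported in a common ball, and $f_m-f$ and $Z_m-Z$ tend to zero uniformly together with their $\bz$-derivatives of order less than $j$.
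\end{lem}
\begin{proof}
By time reversal it suffices to treat $[0,T]$. Apply Lemmata \ref{lem:support} and \ref{lem:regularity} with $h(\bz,\bz')=\mathring f_m(\bz)$. The equation then bounds $\partial_tf_m$. By the Arzelà-Ascoli theorem, every subsequence of $(f_m)$ has a further subsequence that converges in $\Cp0([0,T];\Cp{j-1,1/2})$. Along it, the forces converge in $\mathcal C_b^j$ by Lemma \ref{lem:newton}, and the flows converge as claimed. The limit is a classical solution with datum $\mathring f$, so it equals $f$.
\end{proof}

\section{Inequalities}

\begin{lem}[Density and force]
\label{lem:newton}
Let $0\leq f\leq M$ and $\rho=\int f\intd\bv$. Then
\begin{equation*}
\norm\rho_{5/3}\leq CM^{2/5}\Big(\int\abs\bv^2f\intd\bz\Big)^{3/5},\qquad
\big\|\abs\cdot^{-2}*\rho\big\|_\infty\leq C_p\norm\rho_p^{p/3}\norm\rho_\infty^{1-p/3}
\end{equation*}
for $1\leq p<3$. For real $\rho$ supported in a fixed ball, $j\geq0$, and $0<\tau<1$,
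\begin{gather*}
\abs{F[\rho](\bx)-F[\rho](\by)}\leq C\norm\rho_\infty\abs{\bx-\by}\big(1+\ln_+\abs{\bx-\by}^{-1}\big),\\
\norm{F[\rho]}_{\Cp{j+1,\tau}}\leq C_{j,\tau}\norm\rho_{\Cp{j,\tau}}.
\end{gather*}
\end{lem}
\begin{proof}
These estimates are classical, see \cite{rein} and \cite[Ch.\,4]{gt}.
\end{proof}

\begin{lem}[Compensated integrability]
\label{lem:serre}
Let $\mathsf A$ be an integrable, compactly supported field of symmetric positive semi-definite $4\times4$ matrices on $\RN\times\RN^3$. Suppose its row-wise divergence is a finite measure, whose time component has total variation at most $m_0>0$ and whose space components have total variation at most $m_1>0$. Then, with a universal constant $C$,
\begin{equation*}
\int(\det\mathsf A)^{1/3}\leq C\,m_0^{1/3}\,m_1.
\end{equation*}
\end{lem}
\begin{proof}
Serre's theorem \cite{serre1,serre2} states that such fields satisfy
\begin{equation*}
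\int(\det\mathsf A)^{1/3}\leq C\norm{\Div\mathsf A}_{\mathcal M}^{4/3},
\end{equation*}
where $\norm\cdot_{\mathcal M}$ is the total variation. Following Serre, we apply it to $\mathsf D\,\mathsf A(\mathsf D^{-1}\cdot)\,\mathsf D$ with $\mathsf D=\operatorname{diag}(s^3,s^{-1},s^{-1},s^{-1})$. Since $\det\mathsf D=1$, the left-hand side is unchanged. The right-hand side is at most $C(s^3m_0+s^{-1}m_1)^{4/3}$. Now choose $s^4=m_1/m_0$.
\end{proof}

\end{document}
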